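# Schatten classes in subspaces of noncommutative $L_p$-spaces: optimal embeddings and the Raynaud–Xu dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raynaud and Xu proved that a subspace $X$ of a noncommutative $L_p$-space containing $\lambda$-isomorphic copies of all $S_p^n$ contains a $(\lambda+\varepsilon)$-isomorphic copy of $K_p=(\bigoplus_n S_p^n)_p$. We show that the copy can be chosen $(1+\varepsilon)$-isomorphic and, for $p\ge1$, $(1+\varepsilon)$-complemented. It suffices that $S_p^n$ embeds into $X$ with distortion $n^{o(1)}$. For $p>2$, distortion $o(n^{1/2-1/p})$ suffices, and this is optimal. We also disprove, for every $p>2$, the dichotomy proposed by Raynaud and Xu, and prove a corrected one: $X$ either has Pisier's property $(\alpha)$ or contains $K_p$.

## 1. Introduction

Scalars are complex. Throughout, $\mathcal M$ is an arbitrary von Neumann algebra and $L_p(\mathcal M)$ is its Haagerup $L_p$-space. We write $S_p^n$ for $M_n$ with the Schatten (quasi-)norm, and $K_p=(\bigoplus_{n\ge1}S_p^n)_p$. For a finite-dimensional space $E$, put
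$$c_X(E)=\inf\{\|T\|\,\|T^{-1}\| : T:E\to X\text{ linear and injective}\}.$$

### Previous results

**Theorem RX** (Raynaud–Xu [RX, Theorem 0.1]). *Let $0<p<\infty$, $p\ne2$, and let $X\subset L_p(\mathcal M)$ be a closed subspace containing a $\lambda$-isomorphic copy of $S_p^n$ for every $n$. Then, for every $\varepsilon>0$, $X$ contains a $(\lambda+\varepsilon)$-isomorphic copy of $K_p$. If $p\ge1$ and the copies of $S_p^n$ are $\mu$-complemented in $L_p(\mathcal M)$, the copy of $K_p$ can also be taken $(\lambda\mu+\varepsilon)$-complemented.*

Its forerunner for $\mathcal M=B(\ell_2)$ is due to Arazy and Lindenstrauss [AL]. Arazy [A] extracted complemented copies from subspaces of $S_p$ under the infinite-dimensional hypothesis that they are isomorphic to $S_p$.

Raynaud and Xu presented their theorem as a step towards the following hypothetical statement.

> **(H)** For $2<p<\infty$, a closed subspace of $L_p(\mathcal M)$ either embeds into a commutative $L_p$-space or contains a copy of $K_p$.

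They proved that such a subspace is either Hilbertian or contains $\ell_p$. Later operator space refinements [JX, Hu] produce copies of $\ell_p$ or of Hilbertian operator spaces. For $1\le p<2$, there are subspaces with an unconditional basis [HRS], or even a symmetric basis [GH], that do not embed into commutative $L_p$. To my knowledge, Theorem RX is the best known result on containment of $K_p$ for general $\mathcal M$, and (H) has remained open.

### New results

**Theorem A.** *Let $0<p<\infty$, $p\neq2$, and let $X\subset L_p(\mathcal M)$ be a closed subspace. The following are equivalent.*

*(a) $\displaystyle\liminf_{n\to\infty}\frac{\log c_{\ell_p(X)}(S_p^n)}{\log n}=0$.*

*(b) For every $\varepsilon>0$, $X$ contains a subspace which is $(1+\varepsilon)$-isomorphic to $K_p$ and, if $p\ge1$, is $(1+\varepsilon)$-complemented in $L_p(\mathcal M)$.*

Since $c_{\ell_p(X)}\le c_X$, this improves Theorem RX in three ways. The constant $\lambda$ disappears from the conclusion, complementation becomes automatic, and the distortions in the hypothesis may be unbounded.

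For $p>2$ we characterize the subspaces satisfying (b). Let $\xi_i,\xi'_j$ be independent random signs. For a finite array $x=(x_{ij})$ in $X$, put
$$\mathcal R(x)=\Big(\mathbb E\Big\|\sum_{i,j}\xi_i\xi_j'x_{ij}\Big\|^p\Big)^{1/p}.$$
The space $X$ has *property $(\alpha)$* [P1] if there is $\alpha<\infty$ with $\mathcal R((w_{ij}x_{ij}))\le\alpha\,\mathcal R(x)$ for all arrays $x$ and all signs $w_{ij}$. By Kahane's inequality, this does not depend on the exponent used.

**Theorem B.** *Let $2<p<\infty$ and let $X\subset L_p(\mathcal M)$ be a closed subspace. Exactly one of the following holds.*

*(i) $X$ has property $(\alpha)$. In this case there is $c>0$ with $c_X(S_p^n)\ge c\,n^{1/2-1/p}$ for all $n$.*

*(ii) For every $\varepsilon>0$, $X$ contains a $(1+\varepsilon)$-isomorphic copy of $K_p$ that is $(1+\varepsilon)$-complemented in $L_p(\mathcal M)$.*

*In particular, (ii) holds if and only if $\liminf_n n^{1/p-1/2}\,c_X(S_p^n)=0$.*

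The rate is optimal: by Dvoretzky's theorem, $c_X(S_p^n)\le n^{1/2-1/p}$ for every infinite-dimensional Banach space $X$.

Subspaces of commutative $L_p$ have property $(\alpha)$, so Theorem B is (H) with a weaker first alternative. The next theorem shows that (H) itself is false.

**Theorem C.** *For every $2<p<\infty$, there is a closed subspace $Y\subset K_p\subset S_p$ with a $1$-unconditional basis which embeds into no commutative $L_p$-space and does not contain the spaces $S_p^n$ uniformly.*

The first step is a Krivine-type theorem for Schatten classes, valid in every Banach space. An *$r$-norm* is a quasi-norm whose $r$-th power is subadditive. The spaces $L_p(\mathcal M)$ are $\min(1,p)$-normed.

**Theorem D.** *Let $0<p<\infty$, $0<r\le\min(1,p)$, $m\ge1$ and $\varepsilon>0$. There are $\kappa>0$ and $n_0$ such that, for every $r$-normed space $Z$ and every $n\ge n_0$,*
$$c_Z(S_p^n)<n^\kappa\quad\Longrightarrow\quad c_Z(S_p^m)\le1+\varepsilon.$$

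## 2. Results used

Besides Theorem RX and the basic properties of Haagerup spaces recalled in [RX, §1], we use the following facts. Two elements of $L_p(\mathcal M)$ are *disjoint*, written $x\perp y$, if their left supports are orthogonal and their right supports are orthogonal.

**(F1) Clarkson's inequality and its equality case** [RX, Theorem A1 and its proof]. For $x,y\in L_p(\mathcal M)$, the number
$$\|x+y\|_p^p+\|x-y\|_p^p-2\|x\|_p^p-2\|y\|_p^p$$
is nonnegative if $p>2$ and nonpositive if $0<p<2$. In both cases it vanishes exactly when $x\perp y$.

**(F2) Ultrapowers** [R]. For $0<p<\infty$, every ultrapower of $L_p(\mathcal M)$ is isometric to $L_p(\mathcal N)$ for some von Neumann algebra $\mathcal N$.

**(F3) Local duality** [He, Theorem 7.3]. Let $Z$ be a Banach space, let $F\subset(Z_{\mathcal U})^*$ and $G\subset Z_{\mathcal U}$ be finite-dimensional, and let $\varepsilon>0$. There is a linear map $\Lambda:F\to(Z^*)_{\mathcal U}$ with $\|\Lambda\|\le1+\varepsilon$ and $\langle\Lambda f,g\rangle=\langle f,g\rangle$ for $f\in F$, $g\in G$.

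**(F4) Jordan homomorphisms** [S]. A Jordan $*$-homomorphism from $M_n$ into a von Neumann algebra $\mathcal D$ is a sum $\pi_1+\pi_2$ of a $*$-homomorphism and a $*$-antihomomorphism into $\mathcal D$, with $\pi_1(1)\pi_2(1)=0$.

**(F5) Concentration** [GM], [Me, Theorem 5.17]. Equip $U(n)\times U(n)$ with Haar probability and the $\ell_2$-sum of the unnormalized Hilbert–Schmidt metrics. If $\mathbb P(A)\ge1/2$, then $\mathbb P(\operatorname{dist}(\cdot,A)>t)\le C_0e^{-c_0nt^2}$, where $c_0,C_0>0$ are absolute constants.

**(F6) Noncommutative Khintchine inequality** [LP], [HJX, §6]. For $2\le p<\infty$ and $x_i\in L_p(\mathcal M)$, let $s$ be the maximum of $\|(\sum x_i^*x_i)^{1/2}\|_p$ and $\|(\sum x_ix_i^*)^{1/2}\|_p$. Then
$$s\le\Big(\mathbb E\Big\|\sum\xi_ix_i\Big\|_p^p\Big)^{1/p}\le C_p\,s.$$

**(F7) Hypercontractivity** [B]. On $\{-1,1\}^d$ with uniform probability, let
$$H_\rho f(u)=\sum_v f(v)\prod_{i=1}^d\frac{1+\rho u_iv_i}{2},\qquad 0<\rho<1.$$
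For $q>1$ we have $\|H_\rho f\|_q\le\|f\|_{1+\rho^2(q-1)}$.

**(F8)** A Banach lattice of finite cotype has property $(\alpha)$ [P1]. The space $S_t$, $1\le t<\infty$, has type $\min(t,2)$ and cotype $\max(t,2)$ [TJ].

## 3. Proof of Theorem D

We first make the norm unitarily invariant on a large corner, by Milman's concentration method. We then tensor with a suitable diagonal matrix. This second step is a quantitative form of the approximate-eigenvector idea in Krivine's theorem [K, Le].

We regard $M_k$ as the upper left corner of $M_n$. Fix $p$ and $r$ as in Theorem D.

**Lemma 1.** *Let $0<\varepsilon<1$, let $n$ be sufficiently large in terms of $p,r,\varepsilon$, and put $k=\lfloor n^{1/3}\rfloor$. Let $N_0$ be an $r$-norm on $M_n$ with*
$$\|x\|_p\le N_0(x)\le\lambda\|x\|_p,\qquad\lambda\le n^{1/10}.$$
*Then there are $U,V\in U(n)$ and a unitarily invariant $r$-norm $N$ on $M_k$ such that, for all $x\in M_k$,*
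$$\|x\|_p\le N(x)\le\lambda\|x\|_p,\qquad N_0(UxV)^r\le N(x)^r\le(1+8\varepsilon^r)N_0(UxV)^r.$$

*Proof.* Let $\Sigma$ be the unit sphere of $S_p^k$. For $x\in\Sigma$ and $g=(U,V)$, put $F_x(g)=N_0(UxV)^r\ge1$. The $r$-triangle inequality and the ideal property of the Schatten quasi-norm give
$$|F_x(g)-F_x(g')|\le2\lambda^r\operatorname{dist}(g,g')^r,\qquad |F_x(g)-F_y(g)|\le\lambda^r\|x-y\|_p^r.$$

Let $\mu(x)$ be the smallest median of $F_x$. Then $|\mu(x)-\mu(y)|\le\lambda^r\|x-y\|_p^r$. By invariance of Haar measure, $\mu(uxv)=\mu(x)$ for $u,v\in U(k)$.

Put $t=\varepsilon/\lambda$. Applying (F5) to $\{F_x\le\mu(x)\}$ and to $\{F_x\ge\mu(x)\}$ gives
$$\mathbb P\big(|F_x-\mu(x)|>2\varepsilon^r\big)\le2C_0\exp(-c_0\varepsilon^2n^{4/5}).$$
By comparison of volumes, $\Sigma$ has a $t$-net with at most $(1+2t^{-r})^{2k^2/r}=\exp(O(n^{2/3}\log n))$ points. So for large $n$ there is $g=(U,V)$ with $|F_x(g)-\mu(x)|\le2\varepsilon^r$ at every point $x$ of the net. It follows that $|F_x(g)-\mu(x)|\le4\varepsilon^r$ for all $x\in\Sigma$. Hence
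$$F_{uxv}(g)\le F_x(g)+8\varepsilon^r\le(1+8\varepsilon^r)F_x(g)\qquad(x\in\Sigma,\ u,v\in U(k)).$$
Take $N(x)=\sup_{u,v\in U(k)}N_0(UuxvV)$. ∎

**Lemma 2.** *Let $m\ge1$ and $0<\varepsilon<1$. There are $\delta>0$ and $C<\infty$, depending only on $p,m,\varepsilon$, such that for every integer $L\ge1$ there is $b\in(0,\infty)^{L^2}$ with the following property. If $a\in[0,1]^m$ and $\|a\|_p=1$, the decreasing rearrangement $c\in\mathbb R^{mL^2}$ of $(a_jb_i)_{j,i}$ satisfies*
$$c=b+zb+e,\qquad\|z\|_\infty\le\varepsilon,\qquad\|e\|_p\le CL^{-\delta}\|b\|_p$$
*for some vectors $z,e$. Here $b$ is padded with zeros and $zb$ is the coordinatewise product.*

*Proof.* Choose $\gamma\in(0,1/2]$ so that $R=(1+\gamma)/(1-\gamma)$ satisfies $R^{2/p}\le1+\varepsilon$. Note that $R\le3$. By uniform continuity, there is $\eta\in(0,p/2]$ such that every $a$ as in the statement satisfies
$$1-\gamma\le\sum_ja_j^{p+\eta}\le\sum_ja_j^{p-\eta}\le1+\gamma.$$
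Consider the mutually inverse decreasing bijections of $(0,\infty)$
$$\psi(s)=L\min\{s^{-(p-\eta)},s^{-(p+\eta)}\},\qquad\varphi(t)=\min\{(L/t)^{1/(p-\eta)},(L/t)^{1/(p+\eta)}\}.$$
They satisfy
$$u^{p+\eta}\psi(s)\le\psi(s/u)\le u^{p-\eta}\psi(s)\quad(0<u\le1),\qquad\varphi(Rt)\ge\frac{\varphi(t)}{1+\varepsilon}.$$

Put $b_i=\varphi(i)$ for $1\le i\le L^2$. Since $b_i\ge1$ for $i\le L$, we have $\|b\|_p^p\ge L$. For $s>0$, the number of coordinates of $c$ that are at least $s$ is
$$\nu(s)=\sum_{j:\,a_j>0}\min\{L^2,\lfloor\psi(s/a_j)\rfloor\}.$$
Therefore
$$\nu(s)\le(1+\gamma)\psi(s)\ \text{ for all }s,\qquad\nu(s)\ge(1-\gamma)\psi(s)-m\ \text{ if }\psi(s)\le L^2.$$

If $c_i>0$, then $i\le\nu(c_i)\le R\psi(c_i)$. Thus, for every $i$,
$$c_i\le\varphi(i/R)\le(1+\varepsilon)\varphi(i).$$
Let $I=\{i: m/\gamma\le i\le L^2/3\}$. For $i\in I$ we have $Ri\le L^2$, so $\nu(\varphi(Ri))\ge(1+\gamma)i-m\ge i$. This gives $c_i\ge\varphi(Ri)\ge\varphi(i)/(1+\varepsilon)$.

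Hence $|c_i-b_i|\le\varepsilon b_i$ on $I$, and $|c_i-b_i|\le2\varphi(i)$ elsewhere. Let $zb$ and $e$ be the restrictions of $c-b$ to $I$ and to its complement. With $\beta=p/(p-\eta)>1$,
$$2^{-p}\|e\|_p^p\le\frac m\gamma L^{p/(p+\eta)}+\sum_{i>L^2/3}(L/i)^\beta\le C'\big(L^{p/(p+\eta)}+L^{2-\beta}\big),$$
where $C'$ depends only on $p,m,\varepsilon$. Both exponents are less than $1$, and $\|b\|_p^p\ge L$, so the lemma follows. ∎

*Proof of Theorem D.* Take $\varepsilon$ so small that $3\varepsilon^r<1$. Let $\delta,C$ be as in Lemma 2 and put $\kappa=\min(1/10,\delta/12)$.

If $c_Z(S_p^n)<\lambda:=n^\kappa$, there is $T:M_n\to Z$ such that $N_0(x)=\|Tx\|$ satisfies the hypothesis of Lemma 1. Let $k,U,V,N$ be given by that lemma. Put $L=\lfloor\sqrt{k/m}\rfloor$ and take $b$ from Lemma 2. Since $L\sim n^{1/6}/\sqrt m$, we have $C\lambda L^{-\delta}\le\varepsilon$ for large $n$.

Identify vectors with diagonal matrices. Let $x\in M_m$ have $\|x\|_p=1$ and singular values $a$. Then $x\otimes b\in M_{mL^2}\subset M_k$, and unitary invariance gives
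$$N(x\otimes b)=N(c)=N(b+zb+e).$$
The diagonal contraction $z/\varepsilon$ is the average of two diagonal unitaries, so $N(zb)^r\le2\varepsilon^rN(b)^r$. Also $N(e)\le C\lambda L^{-\delta}\|b\|_p\le\varepsilon N(b)$. Therefore
$$|N(x\otimes b)^r-N(b)^r|\le3\varepsilon^rN(b)^r.$$
The linear map $x\mapsto T(U(x\otimes b)V)$ thus embeds $S_p^m$ into $Z$ with distortion at most
$$\Big(\frac{(1+8\varepsilon^r)(1+3\varepsilon^r)}{1-3\varepsilon^r}\Big)^{1/r}.$$
This tends to $1$ as $\varepsilon\to0$, which proves the theorem. ∎

## 4. Proof of Theorem A

The next lemma follows Yeadon's argument for isometries [Y]. We give the proof because we need it for maps not known in advance to be isometric, with values in a Haagerup space.

**Lemma 3.** *Let $0<p<\infty$, and let $\Phi:S_p^n\to L_p(\mathcal N)$ be linear with $\|\Phi\|=1$. Suppose that $\Phi(e)\perp\Phi(1-e)$ for every projection $e\in M_n$. Then $\Phi$ is an isometry. If $p\ge1$, there is a contraction $Q:L_p(\mathcal N)\to S_p^n$ with $Q\Phi=\mathrm{id}$.*

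*Proof.* Let $\Phi(1)=wh$ be the polar decomposition, and let $s$ be the support of $h$. Let $\mathcal D$ be the von Neumann algebra of elements of $s\mathcal Ns$ commuting with $h$. The map $z\mapsto whz$ is injective on $\mathcal D$.

For a projection $e$, let $J(e)$ be the right support of $\Phi(e)$. By disjointness, $h^2=|\Phi(e)|^2+|\Phi(1-e)|^2$, and the two summands have orthogonal supports. Hence $J(e)\in\mathcal D$ and $\Phi(e)=\Phi(1)J(e)$. Since projections span $M_n$, the injectivity above shows that $J$ extends to a linear map $J:M_n\to\mathcal D$ with
$$\Phi(x)=whJ(x).$$

If $e,f$ are orthogonal projections, then $J(e)+J(f)=J(e+f)$ is a projection, so $J(e)J(f)=0$. By the spectral theorem, $J$ is a Jordan $*$-homomorphism. Write $J=\pi_1+\pi_2$ as in (F4).

The functional $\tau(z)=\operatorname{Tr}(h^pz)$ is a positive trace on $\mathcal D$. Hence $\tau\circ\pi_i=\theta_i\operatorname{tr}$ for some $\theta_i\ge0$. Put $\theta=\theta_1+\theta_2$. For $t>0$,
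$$|J(x)|^t=\pi_1(|x|^t)+\pi_2(|x^*|^t),\qquad J(y)J(x)=\pi_1(yx)+\pi_2(xy).$$
Consequently,
$$\tau(|J(x)|^t)=\theta\|x\|_t^t,\qquad\tau(J(y)J(x))=\theta\operatorname{tr}(yx).\tag{1}$$
Since $|\Phi(x)|^p=h^p|J(x)|^p$, we get $\|\Phi(x)\|_p^p=\theta\|x\|_p^p$. Thus $\theta=1$ and $\Phi$ is an isometry.

Now let $p\ge1$, with conjugate exponent $p'$. Put $\Psi(y)=J(y)h^{p-1}w^*\in L_{p'}(\mathcal N)$, where $h^0=s$. Then $\|\Psi(y)\|_{p'}\le\|y\|_{p'}$. This follows from (1) if $p>1$, and from $\|J\|\le1$ if $p=1$. Also by (1), $\operatorname{Tr}(\Psi(y)\Phi(x))=\operatorname{tr}(yx)$. So the formula $\operatorname{tr}(y\,Qv)=\operatorname{Tr}(\Psi(y)v)$ defines the required contraction $Q$. ∎

We next pass from $\ell_p(X)$ to $X$, using the additivity of the defect in Clarkson's inequality.

**Proposition 4.** *Let $0<p<\infty$, $p\ne2$, let $X\subset L_p(\mathcal M)$, and suppose $c_{\ell_p(X)}(S_p^n)=1$. Then, for every $\varepsilon>0$, $X$ contains a $(1+\varepsilon)$-isomorphic copy of $S_p^n$ which, if $p\ge1$, is $(1+\varepsilon)$-complemented in $L_p(\mathcal M)$.*

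*Proof.* Write $E=S_p^n$ and $Z=L_p(\mathcal M)$. Let $(e_l)_{l\ge1}$ be a dense sequence in the set of projections of $M_n$. For vectors $x,y$ in a quasi-normed space, and a linear map $T$ from $E$ to that space, put
$$\Gamma(x,y)=\big|\,\|x+y\|^p+\|x-y\|^p-2\|x\|^p-2\|y\|^p\big|,$$
$$\Delta(T)=\sum_{l\ge1}2^{-l}\,\Gamma(Te_l,T(1-e_l)).$$

*Selecting a coordinate.* Choose $T_k:E\to\ell_p(X)$ with $\|x\|_p\le\|T_kx\|\le(1+1/k)\|x\|_p$. Since $\Gamma(e,1-e)=0$ in $E$ for every projection $e$, we have $\Delta(T_k)\to0$.

Let $T_{k,j}:E\to X$ be the coordinates of $T_k$. By (F1), the expression inside the absolute value in $\Gamma$ has a fixed sign on $Z$. Hence
$$\sum_j\Delta(T_{k,j})=\Delta(T_k),\qquad\text{while}\qquad\sum_j\|T_{k,j}\|^p\ge\|T_k\|^p\ge1.$$
So there is $j$ with $T_{k,j}\ne0$ and $\Delta(T_{k,j})\le(\Delta(T_k)+1/k)\|T_{k,j}\|^p$. Normalizing this coordinate gives maps $\Phi_k:E\to X$ with $\|\Phi_k\|=1$ and $\Delta(\Phi_k)\to0$.

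*Distortion.* Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Using (F2), let $\Phi:E\to Z_{\mathcal U}=L_p(\mathcal N)$ be the map induced by $(\Phi_k)$. By equicontinuity, $\|\Phi_kx\|\to\|\Phi x\|$ along $\mathcal U$, uniformly on the unit sphere of $E$. Hence $\|\Phi\|=1$ and $\Delta(\Phi)=0$.

By continuity, $\Gamma(\Phi e,\Phi(1-e))=0$ for every projection $e$. By (F1) and Lemma 3, $\Phi$ is an isometry. Therefore the distortion of $\Phi_k$ tends to $1$ along $\mathcal U$.

*Complementation.* Let $p\ge1$ and take $Q$ from Lemma 3. Apply (F3) to $F=Q^*(E^*)$ and $G=\Phi(E)$. We obtain $W:E^*\to(Z^*)_{\mathcal U}$ with
$$\|W\|\le1+\varepsilon/2,\qquad\langle Wf,\Phi x\rangle=\langle f,x\rangle.$$
Lifting the images of a basis of $E^*$ gives linear maps $W_k:E^*\to Z^*$ that induce $W$. They satisfy $\lim_{\mathcal U}\|W_k\|=\|W\|$.

Define $Q_k:Z\to E$ by $\langle f,Q_kv\rangle=\langle W_kf,v\rangle$. Then $Q_k\Phi_k\to\mathrm{id}_E$ along $\mathcal U$. For $\mathcal U$-almost all $k$, the map $\Phi_k(Q_k\Phi_k)^{-1}Q_k$ is therefore a projection of $Z$ onto $\Phi_k(E)$ of norm at most $1+\varepsilon$. ∎

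*Proof of Theorem A.* Clearly (b) implies (a). Assume (a). For every $\kappa>0$, there are infinitely many $n$ with $c_{\ell_p(X)}(S_p^n)<n^\kappa$. Theorem D gives $c_{\ell_p(X)}(S_p^m)=1$ for every $m$. By Proposition 4, the hypotheses of Theorem RX hold with $\lambda$, and with $\mu$ if $p\ge1$, arbitrarily close to $1$. That theorem gives (b). ∎

## 5. Proof of Theorem B

Let $p>2$. For a finite array $x=(x_{ij})_{i,j\le N}$ in $L_p(\mathcal M)$, put
$$A(x)=\max\Big\{\Big\|\Big(\sum x_{ij}^*x_{ij}\Big)^{1/2}\Big\|_p,\ \Big\|\Big(\sum x_{ij}x_{ij}^*\Big)^{1/2}\Big\|_p\Big\},$$
$$B(x)=\max\Big\{\Big\|\sum e_{ij}\otimes x_{ij}\Big\|_p,\ \Big\|\sum e_{ji}\otimes x_{ij}\Big\|_p\Big\}.$$
Here the $e_{ij}$ are matrix units, and matrix algebras carry the unnormalized trace. We use the known iterated Khintchine inequality (see [P2, §9.8]):
$$\mathcal R(x)\approx_p\max\{A(x),B(x)\}.\tag{2}$$

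To check (2), note that the two square functions in (F6) have norms $\|\sum e_{i1}\otimes x_i\|_p$ and $\|\sum e_{1i}\otimes x_i\|_p$. Apply (F6) to the signs $\xi_i$, and then, in $L_p(M_N\otimes\mathcal M)$, to the signs $\xi'_j$. This shows that $\mathcal R(x)^p$ is equivalent to the sum of the four terms $\|\sum m_{ij}\otimes x_{ij}\|_p^p$, where $m_{ij}$ is one of
$$e_{j1}\otimes e_{i1},\qquad e_{1j}\otimes e_{1i},\qquad e_{1j}\otimes e_{i1},\qquad e_{j1}\otimes e_{1i}.$$
The first two give the terms of $A(x)$, and the last two give those of $B(x)$.

**If $X$ fails $(\alpha)$, then (ii) holds.** Suppose there were a constant $C$ with $B(x)\le CA(x)$ for all arrays in $X$. By (2), $\mathcal R$ and $A$ would be equivalent on these arrays. Since $A$ is unchanged when the entries are multiplied by signs, $X$ would have $(\alpha)$.

So for every $n$ there is an array $x=(x_{ij})_{i,j\le N}$ in $X$ with
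$$B(x)=1,\qquad A(x)\le n^{-1/2}.$$
For $a\in M_n$, let $a\otimes x$ be the array $(a_{st}x_{ij})$, with rows indexed by $(s,i)$ and columns by $(t,j)$. Transposition preserves $\|a\|_p$, so
$$B(a\otimes x)=\|a\|_pB(x)=\|a\|_p,\qquad A(a\otimes x)=\|a\|_2A(x)\le\|a\|_p.$$
By (2), $\mathcal R(a\otimes x)\approx_p\|a\|_p$. In other words,
$$a\longmapsto\sum_{s,i,t,j}\xi_{(s,i)}\,\xi'_{(t,j)}\,a_{st}x_{ij}$$
embeds $S_p^n$ into $L_p(\{-1,1\}^{2nN};X)$ with distortion depending only on $p$. The latter space is isometric to a subspace of $\ell_p(X)$. Thus $\sup_nc_{\ell_p(X)}(S_p^n)<\infty$, and Theorem A gives (ii).

**If $X$ has $(\alpha)$, the lower bound holds.** This part is the classical argument showing that $S_p$ fails $(\alpha)$; see [P1]. Let $w=(w_{ij})$ be an $n\times n$ corner of a Walsh matrix of order less than $2n$. Its entries are signs and $\|w\|_\infty\le\sqrt{2n}$, so $\|w\|_p\le\sqrt2\,n^{1/2+1/p}$.

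Let $T:S_p^n\to X$ satisfy $\|a\|_p\le\|Ta\|\le\lambda\|a\|_p$. For every choice of signs, the matrix $(\xi_i\xi'_j)$ has $S_p$-norm $n$, and $(\xi_i\xi'_jw_{ij})$ has norm $\|w\|_p$. Hence
$$n\le\mathcal R((Te_{ij}))\le\alpha\,\mathcal R((w_{ij}Te_{ij}))\le\sqrt2\,\alpha\lambda\,n^{1/2+1/p}.$$
So $c_X(S_p^n)\ge n^{1/2-1/p}/(\sqrt2\,\alpha)$. In particular, (i) and (ii) exclude each other. ∎

## 6. Proof of Theorem C

Fix $p>2$ and put $q=p/2$. For $d\ge3$ and $u\in\{-1,1\}^d$, let $\sigma_u=uu^{\mathsf T}/d\in M_d$. This is a rank-one projection. Let $y_u$ be the $2^d\times d$ matrix whose row indexed by $u$ is $u^{\mathsf T}/\sqrt d$ and whose other rows vanish. Adding zero columns, we regard
$$Y_d=\operatorname{span}\{y_u:u\in\{-1,1\}^d\}$$
as a subspace of $S_p^{2^d}$. Since $y_u^*y_v=\delta_{uv}\sigma_u$,
$$\Big\|\sum_ua_uy_u\Big\|_p^2=\Big\|\sum_u|a_u|^2\sigma_u\Big\|_q.\tag{3}$$
Thus $(y_u)$ is a normalized $1$-unconditional basis of $Y_d$.

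**Proposition 5.** *There is $c(p)>0$ such that, for every measure $\mu$ and every $d\ge3$,*
$$c_{L_p(\mu)}(Y_d)\ge c(p)\,\frac{d^{1/2-1/p}}{\sqrt{\log d}}.$$

By (3), $Y_d$ is $d^{1/2-1/p}$-isomorphic to a Hilbert space, so the bound is sharp up to the logarithm. The proof shows that nonnegative functions cannot imitate the positive matrices $\sigma_u$, because functions obey hypercontractivity. A similar contrast underlies the integrality gaps of Khot and Vishnoi [KV].

*Proof.* Let $T:Y_d\to L_p(\mu)$ satisfy $\|y\|_p\le\|Ty\|_p\le\lambda\|y\|_p$. Put $g_u=|Ty_u|^2\in L_q(\mu)$. For $t_u\ge0$, apply $T$ to $\sum_u\xi_u\sqrt{t_u}\,y_u$ and average over the signs. By (3) and the commutative case of (F6),
$$C_p^{-2}\Big\|\sum_ut_u\sigma_u\Big\|_q\le\Big\|\sum_ut_ug_u\Big\|_q\le\lambda^2\Big\|\sum_ut_u\sigma_u\Big\|_q.\tag{4}$$

Computing entrywise, we find
$$\mathbb E_u\sigma_u=\frac Id,\qquad(H_\rho\sigma)(u)=\rho^2\sigma_u+(1-\rho^2)\frac Id\ \ge\ \rho^2\sigma_u.$$
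The kernel of $H_\rho$ is nonnegative. So (4) gives, for every $u$,
$$\|g_u\|_q\le\lambda^2,\qquad\|\mathbb E_vg_v\|_q\le\lambda^2d^{1/q-1},\qquad\|(H_\rho g)(u)\|_q\ge C_p^{-2}\rho^2.\tag{5}$$

Let $s=1+\rho^2(q-1)\in(1,q)$, and define $\theta\in(0,1)$ by $1/s=1-\theta+\theta/q$. By (F7) and Hölder's inequality, every function $f\ge0$ on the cube satisfies
$$\mathbb E(H_\rho f)^q\le\|f\|_s^q\le(\mathbb Ef)^{q(1-\theta)}(\mathbb Ef^q)^\theta.$$
Apply this to $f(u)=g_u(\omega)$, integrate in $\omega$, and use Hölder's inequality for $\mu$. This gives
$$\mathbb E_u\|(H_\rho g)(u)\|_q^q\le\|\mathbb E_ug_u\|_q^{q(1-\theta)}\big(\mathbb E_u\|g_u\|_q^q\big)^\theta.$$
Insert (5) and take $q$-th roots. Since $(1-\theta)(1-1/q)=1/s-1/q$, we obtain
$$C_p^{-2}\rho^2\le\lambda^2d^{1/q-1/s}.$$

Finally, choose $\rho^2=1/\log d<1$. Then $1/s\ge1-(q-1)/\log d$, so
$$\lambda^2\ge C_p^{-2}e^{1-q}\,\frac{d^{1-2/p}}{\log d}.\qquad∎$$

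*Proof of Theorem C.* Let $Y=(\bigoplus_{d\ge3}Y_d)_p\subset K_p$. The bases of the spaces $Y_d$ together form a $1$-unconditional basis of $Y$. By Proposition 5, $Y$ embeds into no space $L_p(\mu)$.

On the other hand, $Y$ is a Banach lattice, and it has cotype $p$ as a subspace of $S_p$. By (F8), it has property $(\alpha)$. The lower bound in Theorem B(i) gives $c_Y(S_p^n)\to\infty$. In particular, $Y$ contains no copy of $K_p$. ∎

## 7. Sharpness for $1\le p<2$

Let $1\le p<t<2$. By Junge's theorem [J], $S_t$ is isomorphic to a subspace $X$ of a noncommutative $L_p$-space. Then $c_X(S_p^n)=O(n^{1/p-1/t})$. But $X$ has type $t>p$, so it contains neither $\ell_p$ nor $K_p$.

Since $t$ can be arbitrarily close to $p$, the hypothesis $n^{o(1)}$ in Theorem A cannot be replaced by $O(n^\kappa)$ for any fixed $\kappa>0$ in this range. Since $S_t$ fails $(\alpha)$, the same example shows that the dichotomy of Theorem B is false for $1\le p<2$.
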